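\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\def\e{\mathrm e}
\def\im{\mathrm i}
\def\di{\,\mathrm d}
\def\ve{\varepsilon}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\T{\mathbb T}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title[A criterion for diffusion in a Markov random potential]{A necessary and sufficient condition for diffusion in a Markov random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

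\begin{document}

\begin{abstract}
We study a tight binding wave packet in an aperiodic potential driven by a stationary Markov process with a spectral gap. For an arbitrary translation invariant hopping operator, and at any nonzero coupling, the mean square amplitude satisfies a central limit theorem with linearly growing variance if and only if the associated linear Boltzmann equation has a finite diffusion matrix. For hopping $|x|^{-a}$ and independent sites we find the limit law for every $a>0$ in every dimension. If $d\ge2$, diffusion gives way to a stable law at $a=(3d+2)/4$.
\end{abstract}
\maketitle

\section{Introduction}
A wave in a weak, fluctuating medium is usually pictured as a particle that flies at the group velocity and changes momentum at the rates given by Fermi's golden rule. This picture leads to a linear Boltzmann equation. It predicts diffusion when the velocity decorrelates fast enough, and faster spreading when long flights dominate. Its derivation requires weak coupling and limited times. We show that, for a Markovian medium with a spectral gap, it nevertheless decides correctly whether the wave diffuses, at every coupling and over infinite times.

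The model is the tight binding equation
\begin{equation}\label{MAM}
\im\partial_t\psi_t(x)=T\psi_t(x)+\lambda v_x(\omega(t))\psi_t(x),\qquad \psi_0\in\ell^2(\Z^d),
\end{equation}
where $T$ is convolution with a kernel $h$, $\lambda>0$, and $\omega(t)$ is a stationary Markov process. The central limit theorem for the mean square amplitude is the statement
\begin{equation}\label{eq:intro}
\sum_x\e^{-\im k\cdot x/\sqrt\tau}\,\E|\psi_{\tau t}(x)|^2\ \xrightarrow{\tau\to\infty}\ \norm{\psi_0}^2\e^{-t\,k\cdot Dk},\qquad k\in\R^d .
\end{equation}

Diffusion in white noise goes back to Ovchinnikov and Erikhman \cite{OE}. For Markov potentials, Pillet \cite{P} found a Feynman--Kac formula, and Tcheremchantsev \cite{Tc} bounded the position moments up to logarithms. Kang and Schenker \cite{KS} proved \eqref{eq:intro} and linear growth of the second moment. Besides a spectral gap, they assumed that $\sum|x|^2|h(x)|<\infty$, that the Markov generator is sectorial, and that the potential is bounded and uniformly non-degenerate. Later work treats higher moments \cite{MS}, static backgrounds \cite{S,STZ}, and periodic fluctuating potentials, for which the limit is a superposition of Gaussians \cite{HKS}. The weakest decay condition in these papers is $\sum|x||h(x)|<\infty$, in \cite{S}. For $h(x)=|x|^{-a}$ and white noise, Catalano et al.\ \cite{C} used a strong dephasing approximation to obtain diffusion for $a>(d+2)/2$ and stable laws of index $2a-d$ below that value.

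Theorem \ref{thm:main} replaces the sufficient conditions of \cite{KS} by one that is also necessary. The hopping is arbitrary, the generator need not be sectorial, and the potential may be Gaussian or quasi-periodic. For bounded $T$ the condition is
\begin{equation}\label{eq:crit}
\sum_{x\ne0}\frac{|x|^2|h(x)|^2}{\gamma(x)}<\infty,\qquad
\gamma(x)=\int_0^\infty\E\big[(v_x-v_0)(\omega(0))\,(v_x-v_0)(\omega(t))\big]\di t .
\end{equation}
For the potentials of \cite{KS} it reduces to $\sum|x|^2|h(x)|^2<\infty$. Theorem \ref{thm:power} gives the limit law for every power law hopping, on both sides of the threshold and at the threshold. As in \cite{KS}, we keep the spectral gap, and all results concern the mean amplitude.

In this generality the averaged generator may have no spectral gap and need not depend norm continuously on $k$, so analytic perturbation theory is unavailable. We start from the block decomposition of \cite{KS} and compare its Schur complement with the Boltzmann collision operator. This gives a martingale approximation for the displacement operator, in the spirit of Kipnis and Varadhan and of Varadhan's sector condition \cite{KV,KLO}. The central limit theorem then follows from a noncommutative version of the block argument of Dedecker and Merlev\`ede \cite{DM}. Stable laws caused by a degenerate collision rate are known for classical kinetic equations \cite{JKO,BMP}, and the test function in Section \ref{sec:power} is adapted from Mellet \cite{M}.

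Two examples illustrate the results. First let $d=1$ and $v_x=\cos(\vartheta(t)+qx)$, with $\vartheta$ a Brownian motion on the circle and $q/2\pi$ irrational. Then $\gamma(x)$ is proportional to $1-\cos qx$. Nearest neighbor hopping is always diffusive. For $h(x)=\e^{-|x|}$, \eqref{eq:intro} holds for almost every $q$ and fails for a dense $G_\delta$ set of $q$. Second, take the flip process, in which the $v_x=\pm1$ change sign at independent Poisson times, with $d=3$ and $h(x)=|x|^{-a}$. The packet diffuses exactly when $a>11/4$. Thus for $5/2<a\le11/4$ it does not diffuse, although $\sum|x|^2|h(x)|^2<\infty$.

\section{Statement of the main results}
\subsection{Assumptions}
Integrals over the torus $\T^d=[-\pi,\pi)^d$ use normalized Lebesgue measure, and inner products are linear in the second argument.
\begin{enumerate}
\item (\emph{Stationarity}): $\omega(t)$ is a right continuous Markov process on $\Omega$, started from an invariant probability measure $\mu$. Its transition semigroup $\e^{-tB}f=\E(f(\omega(t))\,|\,\omega(0)=\cdot)$ is strongly continuous on $L^2(\Omega)$ and commutes with a $\mu$-preserving action $\sigma_x$ of $\Z^d$.
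\item (\emph{Gap}): There is $\kappa>0$ such that $\Re\ip{f,Bf}\ge\kappa\norm f^2$ for all mean zero $f\in\cu D(B)$.
\item (\emph{Potential}): The functions $v_x=v_0\circ\sigma_x\in L^2(\Omega)$ are real, have mean zero, and are \emph{aperiodic}: $v_x\ne v_0$ in $L^2(\Omega)$ for $x\neq0$. Moreover
\begin{equation}\label{eq:formbound}
\kappa\norm{v_0f}^2\le\Re\ip{f,Bf}\qquad\text{for all mean zero }f\in\cu D(B).
\end{equation}
\item (\emph{Hopping}): $T$ multiplies $\wh\psi(p)=\sum_x\e^{-\im p\cdot x}\psi(x)$ by a real measurable function $\ve(p)$.
\end{enumerate}
A constant in \eqref{eq:formbound} can be absorbed into $\lambda$. So \eqref{eq:formbound} admits every bounded potential. It also admits Gaussian Ornstein--Uhlenbeck fields, for which $B$ is the number operator. If $\ve$ is integrable then $\ve=\wh h$, and $\ve$ lies in the Sobolev space $H^1(\T^d)$ exactly when $\sum|x|^2|h(x)|^2<\infty$.

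Our $B$ is the adjoint of the generator in \cite{KS}. Since
\[
\gamma(x)=\ip{v_x-v_0,B^{-1}(v_x-v_0)}\ge\kappa\norm{(B^*)^{-1}(v_x-v_0)}^2,
\]
the non-degeneracy assumed there implies $\inf_{x\ne0}\gamma(x)>0$. Aperiodicity says only that each $\gamma(x)$, $x\neq0$, is positive.

\subsection{Main results}
Write $\E[v_0(\omega(0))v_x(\omega(t))]=\int\e^{\im q\cdot x}R_t(\mathrm dq)$. By the spectral theorem for the translations, $R_t$ is a complex measure of total variation at most $\e^{-\kappa t}\norm{v_0}^2$. With $\nabla_qf(p)=f(p+q)-f(p)$, the \emph{golden rule form} on $L^2(\T^d)$ is
\begin{equation}\label{eq:Q}
Q(f,g)=\int_0^\infty\!\!\iint\overline{\nabla_qf(p)}\,\nabla_qg(p)\,\e^{\im t(\ve(p+q)-\ve(p))}\di p\,R_t(\mathrm dq)\di t .
\end{equation}
It is bounded, Hermitian and non-negative (Section \ref{sec:fourier}). We write $Q(f)=Q(f,f)$ and denote the associated operator also by $Q$. Then $-\lambda^2Q$ is the Boltzmann collision operator. For $\ve\in H^1$ the Boltzmann diffusion matrix is $\lambda^{-2}D^0$, where
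\begin{equation}\label{eq:D0}
k\cdot D^0k=\sup_{f\in L^2(\T^d)}\big\{2\Re\ip{f,k\cdot\nabla\ve}-Q(f)\big\}\in[0,\infty].
\end{equation}

Let $U_t$ be the propagator of \eqref{MAM}. For a density matrix $\rho_0=\sum_i|\psi_i\rangle\langle\psi_i|$ of finite trace, put $\rho_t=U_t\rho_0U_t^*$, and call $n_0=\sum_i|\wh\psi_i|^2$ the momentum density. Let $X_t$ be a random point of $\Z^d$ with distribution $\E|U_t(x,0)|^2$.

\begin{thm}\label{thm:main}
Assume \textup{(1)--(4)} and let $\lambda>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\ve\in H^1$ and $k\cdot D^0k<\infty$ for all $k$.
\item[(b)] $\limsup_{t\to\infty}t^{-1}\E|X_t|^2<\infty$.
\item[(c)] $\ve\in H^1$ and the family $(X_t/\sqrt t)_{t\ge1}$ is tight.
\end{enumerate}
When they hold, there is a real symmetric matrix $D=D(\lambda)$ such that, for every density matrix $\rho_0$, every $t>0$ and every $k\in\R^d$,
\begin{equation}\label{eq:main}
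\lim_{\tau\to\infty}\sum_x\e^{-\im k\cdot x/\sqrt\tau}\,\E\rho_{\tau t}(x,x)=[\tr\rho_0]\,\e^{-t\,k\cdot Dk}.
\end{equation}
It satisfies
\begin{equation}\label{eq:bounds}
(1+4\lambda/\kappa)^{-2}D^0\le\lambda^2D(\lambda)\le(1+2\lambda/\kappa)^2D^0 .
\end{equation}
If in addition $\sum|x|^2\rho_0(x,x)<\infty$ and $n_0$ is bounded, then
\begin{equation}\label{eq:x2}
\lim_{t\to\infty}\frac1t\sum_x(k\cdot x)^2\,\E\rho_t(x,x)=2[\tr\rho_0]\,k\cdot Dk .
\end{equation}
\end{thm}

\begin{rem*}
Condition (a) does not involve $\lambda$. By \eqref{eq:bounds}, $D=\lambda^{-2}(D^0+O(\lambda))$ as $\lambda\to0$, and $D$ is positive definite exactly when $k\cdot\nabla\ve\not\equiv0$ for each $k\neq0$. The bound on $n_0$, which is not assumed in \cite{KS}, keeps the variance of the initial velocity finite when $\nabla\ve$ is unbounded. It holds whenever $\sum|\rho_0(x,y)|<\infty$.
\end{rem*}

We say that \emph{the sites are independent} if $\omega(t)=(\omega_x(t))_{x\in\Z^d}$ consists of independent copies of one Markov process and $v_x$ is a function of $\omega_x$. In that case put
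\[
r(\xi)=\int_0^\infty\ip{v_0,\e^{-tB}v_0}\cos\xi t\di t,\qquad \Sigma(E)=2\int r(E-\ve(p))\di p .
\]

\begin{cor}\label{cor}
\textup{(i)} If $T$ is bounded, then \textup{(a)} is equivalent to \eqref{eq:crit}.

\textup{(ii)} If the sites are independent and $\ve\in H^1$, then $k\cdot D^0k=\int(k\cdot\nabla\ve)^2/\Sigma(\ve)\di p$.

\textup{(iii)} Suppose that the sites are independent, or that $T$ is bounded and $\inf_{x\ne0}\gamma(x)>0$. Then tightness of $(X_t/\sqrt t)_{t\ge1}$ alone implies \textup{(a)}. In particular, the central limit theorem \eqref{eq:main} holds if and only if \textup{(a)} does.
\end{cor}

For independent sites, let $\cu S$ be the space of mean zero $L^2$ functions of $\omega_0$. The next theorem assumes that
\begin{equation}\label{eq:reg}
v_0\in L^\infty\cap\cu D(B),\qquad|\Im\ip{s,Bs}|\le C\Re\ip{s,Bs}\quad\text{for }s\in\cu S\cap\cu D(B).
\end{equation}
This holds for the flip process and for every irreducible finite state chain. Set $\cu E=\ip{v_0,Bv_0}$ and
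\[
a_*=3/2\quad(d=1),\qquad a_*=(3d+2)/4\quad(d\ge2).
\]

\begin{thm}\label{thm:power}
Assume \textup{(1)--(3)}, with independent sites satisfying \eqref{eq:reg}. Let $h(x)=|x|^{-a}$ for $x\ne0$, where $a>0$, and let $\lambda>0$. There is $C_*\in(0,\infty)$ such that, for every density matrix $\rho_0$, every $t>0$ and every $k\in\R^d$,
\[
\lim_{\tau\to\infty}\sum_x\e^{-\im k\cdot x/\ell(\tau)}\,\E\rho_{\tau t}(x,x)=[\tr\rho_0]\,\e^{-tC_*|k|^\alpha},
\]
with $\alpha$ and $\ell$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
&\alpha&\ell(\tau)\\\hline
a>a_*&2&\tau^{1/2}\\
a=a_*,\ d\ne2&2&(\tau\log\tau)^{1/2}\\
a=a_*,\ d=2&2&(\tau\log^3\tau)^{1/2}\\
1<a<a_*,\ d=1&2a-1&\tau^{1/\alpha}\\
a<a_*,\ a\le d&(3d-2a)/(3d-3a+1)&\tau^{1/\alpha}
\end{array}
\]
If $a\le\min(a_*,d)$, then $C_*=C_{a,d}(\lambda^2\cu E)^{1-\alpha}$, where $C_{a,d}$ depends only on $a$ and $d$, and $C_{1,1}=1$.
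\end{thm}

For instance, if $d=1$ and $h(x)=1/|x|$, then $X_t/t$ tends to the standard Cauchy law whatever the noise and the coupling.

\section{Augmented space analysis}
\subsection{Covariant operators and Pillet's formula}
Let $\cu A$ be the algebra of essentially bounded random operators $Y$ on $\ell^2(\Z^d)$ that depend on the path $\omega(\cdot)$ covariantly: $Y_{\sigma_\xi\omega}(x,y)=Y_\omega(x+\xi,y+\xi)$. It is a von Neumann algebra with the faithful normal tracial state $\cu T(Y)=\E Y(0,0)$, the trace per unit volume \cite{BES}. We use the spaces $L^q(\cu A)$, with norms $\norm Y_q=\cu T(|Y|^q)^{1/q}$, and their H\"older inequality \cite{N}. An unmarked norm of an element is the $L^2$ norm, $\norm Y^2=\sum_x\E|Y(x,0)|^2$. If $Y_n$ is bounded in $\cu A$ and $\norm{Y_n}\to0$, then $Y_nZ\to0$ and $ZY_n\to0$ in $L^2$ for each $Z\in L^2(\cu A)$.

Let $\E_t$ be conditional expectation given the path up to time $t$, and let $\cu A_t=\E_t\cu A$. The map $\E_t$ contracts each $L^q$. Let $\theta_t$ be the time shift, so that the Markov property reads $\E_t\theta_t=\theta_t\E_0$. With $X$ the position operator, set
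\[
Y^{[k]}=\e^{-\im k\cdot X}Y\e^{\im k\cdot X}.
\]
These maps are trace preserving automorphisms. They commute with $\E_t$ and $\theta_t$ and are strongly continuous in $k$ on $L^2$.

The augmented space is $\cu H=L^2(\cu A_0)$, which $Y\mapsto Y(\cdot,0)$ identifies with $L^2(\Z^d\times\Omega)$. Let $P=\E$ be the projection onto its non-random part $\cu H_0$. Elements of $\cu H_0$ are Fourier multipliers, so $\cu H_0=L^2(\T^d)$. For such a function, $f^{[k]}(p)=f(p+k)$; we abbreviate this to $f_k$ and put
\[
\Delta_k=\ve_k-\ve .
\]

Let $v$ be the diagonal operator with entries $v_x$, and let $VY=Yv-vY$. On $L^2(\Z^d\times\Omega)$, $V$ is multiplication by $v_0-v_x$. Thus $V$ is self-adjoint, $VP$ is bounded, and $PVP=0$. By aperiodicity,
\begin{equation}\label{eq:ker}
f\in\cu H_0\ \text{ and }\ Vf=0\quad\Longrightarrow\quad f\text{ is constant}.
\end{equation}
The unitary group $\e^{-\im tK_k}Y=\e^{\im t\ve}Y\e^{-\im t\ve_k}$ commutes with $P$ and with $\e^{-tB}=\E_0\theta_t$. Define $A_k$ by $\e^{-tA_k}=\e^{-\im tK_k}\e^{-tB}$. On $\cu H_0$ it equals $\im\Delta_k$. Since $\cu D(B)\cap\cu D(K_k)$ is a core, assumptions (2) and (3) give
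\begin{equation}\label{eq:accr}
\kappa\norm\phi^2\le\Re\ip{\phi,A_k\phi},\qquad\kappa\norm{V\phi}^2\le4\Re\ip{\phi,A_k\phi},\qquad\phi\in\cu D(A_k)\cap\cu H_0^\perp .
\end{equation}
In particular $V$ has $A_k$-bound zero, so
\[
L_k=A_k+\im\lambda V
\]
is maximally accretive on $\cu D(A_k)$; see \cite[Chapter III]{EN}. The following is Pillet's formula \cite{P} in the Heisenberg picture.

\begin{prop}\label{prop:FK}
For $Y\in\cu H$ we have $\e^{-tL_k}Y=\E_0\big[U_t^*\,\theta_t(Y)\,U_t^{[k]}\big]$. In particular, $\e^{-tL_k}$ contracts the $L^1$ and $L^\infty$ norms.
\end{prop}
\begin{proof}
For bounded $v_0$, $U_t$ is given by the Dyson series in the interaction picture. Call the right side $\cu P_tY$. Differentiate $U_s^*(\e^{-\im(t-s)K_k}\theta_tY)U_s^{[k]}$ in $s$, condition on the path up to time $s$, and integrate. This gives
\[
\cu P_t=\e^{-tA_k}-\im\lambda\int_0^t\cu P_sV\e^{-(t-s)A_k}\di s,
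\]
which characterizes $\e^{-tL_k}$.

For unbounded $v_0$, let $v_0^{(n)}$ be its truncation at height $n$. Duhamel's formula gives $\norm{U_t^{(n)}-U_t^{(m)}}\le\lambda t\norm{v_0^{(n)}-v_0^{(m)}}$. The unitary limit of $U^{(n)}_t$ is what we mean by $U_t$. The truncated generators converge to $L_k$ pointwise on $\cu D(A_k)$, so the formula passes to the limit by the Trotter--Kato theorem.
\end{proof}

\subsection{Fourier transform}\label{sec:fourier}
Since $U_t^*\e^{-\im k\cdot X}U_t=U_t^*U_t^{[k]}\e^{-\im k\cdot X}$, we have
\begin{equation}\label{eq:char}
\sum_x\e^{-\im k\cdot x}\,\E\rho_t(x,x)=\tr\big[(P\e^{-tL_k}1)\,\e^{-\im k\cdot X}\rho_0\big].
\end{equation}
The multiplier $P\e^{-tL_k}1$ is bounded by one, and $\e^{-\im k\cdot X}\rho_0\to\rho_0$ in trace norm as $k\to0$. So, for each of our limit laws, it suffices to show that the rescaled $\e^{-tL_k}1$ converges in $L^1(\cu A)$ to the stated constant.

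Inverses of $A_k$ will always be taken on $\cu H_0^\perp$. They and their adjoints are strongly continuous in $k$, because translation is continuous in measure. For $f,g\in\cu H_0$ put
\[
Q_k(f,g)=\ip{Vf,A_k^{-1}Vg},\qquad Q_k(f)=Q_k(f,f).
\]
Expanding in matrix elements gives, for bounded multipliers,
\begin{equation}\label{eq:two}
\ip{f_1vf_2,\e^{-tB}(g_1vg_2)}=\iint(\bar f_1g_1)(p+q)\,(\bar f_2g_2)(p)\di p\,R_t(\mathrm dq).
\end{equation}
Hence $Q_k$ is given by \eqref{eq:Q} with $\ve(p)$ replaced by $\ve_k(p)$, and $Q_0=Q$. As $v$ is real, $R_t(-\mathrm dq)=\overline{R_t(\mathrm dq)}$. The substitution $(p,q)\mapsto(p+q,-q)$ then shows that $Q(f)$ is real, so $Q$ is Hermitian. By \eqref{eq:accr},
\begin{equation}\label{eq:Qlow}
\Re Q_k(f)\ge\kappa\norm{A_k^{-1}Vf}^2 .
\end{equation}
So $Q\ge0$, and by \eqref{eq:ker} its kernel consists of the constants.

\section{Resolvent analysis and the proof of Theorem \ref{thm:main}}
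Constants $C$ may depend on the model and on $\lambda$.

\subsection{Comparison with the golden rule}
\begin{lem}\label{lem:comp}
Let $A-\kappa$ be maximally accretive. Let $F$ be accretive on $\cu D(A)$, with $\norm{Fy}^2\le\beta^2\kappa\Re\ip{y,Ay}$. Put $A'=A+F$ and
\[
N(\phi)^2=\Re\ip{\phi,A^{-1}\phi},\qquad N'(\phi)^2=\Re\ip{\phi,A'^{-1}\phi}.
\]
Then
\[
|\ip{\psi,(A'^{-1}-A^{-1})\phi}|\le\beta N(\psi)N'(\phi),\qquad(1+\beta)^{-1}N\le N'\le(1+\beta)N .
\]
\end{lem}
\begin{proof}
The operator $F$ has $A$-bound zero, so $A'-\kappa$ is maximally accretive. With $y=A'^{-1}\phi$, the matrix element equals $-\ip{(A^*)^{-1}\psi,Fy}$. Now $\kappa\norm{(A^*)^{-1}\psi}^2\le N(\psi)^2$ and $\Re\ip{y,Ay}\le N'(\phi)^2$. This proves the first bound. Taking $\psi=\phi$ gives $|N'^2-N^2|\le\beta NN'$, which implies the second.
\end{proof}

For $z\ge0$ let $\cu R_k(z)=(z+A_k+\im\lambda P^\perp V)^{-1}$ on $\cu H_0^\perp$, and let $\Gamma_k(z)=PV\cu R_k(z)VP$. Take $g\in\cu H_0$ and split a vector as $f+\phi\in\cu H_0\oplus\cu H_0^\perp$. The equation $(z+L_k)(f+\phi)=g$ is then equivalent to
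\begin{equation}\label{eq:schur}
\phi=-\im\lambda\cu R_k(z)Vf,\qquad\big(z+\im\Delta_k+\lambda^2\Gamma_k(z)\big)f=g .
\end{equation}
By \eqref{eq:accr}, Lemma \ref{lem:comp} applies to $A_k$ and $F=z+\im\lambda P^\perp V$, with $\beta=(z+2\lambda)/\kappa$. For $z\le1$ and all $f,g\in\cu H_0$ it yields
\begin{equation}\label{eq:GQ}
\begin{gathered}
\Re Q_k(f)\le C\Re\ip{f,\Gamma_k(z)f},\\
|\ip{g,\Gamma_k(z)f}-Q_k(g,f)|^2\le C\,\Re Q_k(g)\,\Re Q_k(f).
\end{gathered}
\end{equation}

We will often use the vector
\begin{equation}\label{eq:Phi}
\Phi=z(z+L_k)^{-1}1=f+\phi,\qquad0<z\le1 .
\end{equation}
It satisfies
\begin{equation}\label{eq:apriori}
\norm f_\infty\le1,\qquad\norm\phi^2+\Re Q_k(f)+\norm{\Delta_kf}^2\le Cz .
\end{equation}
The first bound follows from Proposition \ref{prop:FK}. Pairing \eqref{eq:schur} with $f$ gives $\kappa\norm\phi^2\le\lambda^2\Re\ip{f,\Gamma_k(z)f}\le z$. The rest follows from \eqref{eq:GQ} and the identity
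\begin{equation}\label{eq:first}
\im\Delta_kf=z(1-f)-\im\lambda PV\phi .
\end{equation}

Now take $k=0$ and $z=0$, and write $L=L_0$, $\Gamma=\Gamma_0(0)$, $\beta=2\lambda/\kappa$. Let $\cu H_{00}$ be the space of mean zero functions on $\T^d$, in which $Q^{1/2}$ has dense range. Because $Q$ is Hermitian, \eqref{eq:GQ} shows that
\[
\Gamma=Q^{1/2}GQ^{1/2},
\]
with $G$ bounded and strictly accretive on $\cu H_{00}$, hence invertible. For $y=Q^{1/2}f$ we have $N(Vf)=\norm y$ and $N'(Vf)^2=\Re\ip{y,Gy}$. Lemma \ref{lem:comp} gives
\[
\norm{Gy}\le\norm y+\beta N'(Vf)\le(1+2\beta)N'(Vf),\qquad N'(Vf)^2\le(1+\beta)N'(Vf)\norm{Gy}.
\]
Setting $w=Gy$ and using density, we obtain
\begin{equation}\label{eq:G}
(1+2\beta)^{-2}\norm w^2\le\Re\ip{w,G^{-1}w}\le(1+\beta)^2\norm w^2,\qquad w\in\cu H_{00}.
\end{equation}

\begin{lem}\label{lem:erg}
For $Y\in\cu H$, the averages $\frac1n\sum_{i<n}\e^{-iL}Y$ and $\frac1t\int_0^t\e^{-sL}Y\di s$ converge in $\cu H$ to the constant $\cu T(Y)$.
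\end{lem}
\begin{proof}
By the mean ergodic theorem it suffices to show that $\e^{-L}Y=Y$ forces $Y$ to be constant. From
\[
\norm Y^2-\norm{\e^{-tL}Y}^2\ge2\kappa\int_0^t\norm{P^\perp\e^{-sL}Y}^2\di s
\]
we see that the orbit of $Y$ lies in $\cu H_0$. In the identity $Y-\e^{-tL}Y=\im\lambda V\int_0^t\e^{-sL}Y\di s$, the left side is then in $\cu H_0$ and the right side in $\cu H_0^\perp$. Both vanish, so $VY=0$, and \eqref{eq:ker} applies.
\end{proof}

\subsection{Martingale approximation of the displacement}
In this subsection assume (a). Fix $k$, put $j=k\cdot\nabla\ve$, and write $Y^{[u]}$ for $Y^{[uk]}$, $u\in\R$. By \eqref{eq:D0}, $j=Q^{1/2}w_k$, where $w_k\in\cu H_{00}$ is linear in $k$ and $\norm{w_k}^2=k\cdot D^0k$. Define $D$ by
\[
k\cdot Dk=\lambda^{-2}\Re\ip{w_k,G^{-1}w_k}.
\]
Then \eqref{eq:bounds} follows from \eqref{eq:G}.

The maps $\Theta_tY=U_t^*\theta_t(Y)U_t$ form a semigroup of trace preserving $*$-endomorphisms of $\cu A$. They satisfy $\E_t\Theta_t=\Theta_t\E_0$, and $\E_0\Theta_t=\e^{-tL}$ on $\cu H$. For $g\in\cu H_0$ put
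\[
J_t(g)=\int_0^t\Theta_sg\di s,\qquad J_t=J_t(j),\qquad W_t(u)=U_t^*U_t^{[u]} .
\]
Duhamel's formula gives $W_t(u)=1-\im\int_0^tU_s^*\Delta_{uk}U_s^{[u]}\di s$. It holds in $L^2(\cu A)$, by truncation of $\ve$ and $v_0$. Since $\Delta_{uk}/u\to j$ in $L^2$, we conclude that
\begin{equation}\label{eq:deriv}
\partial_uU_t^{[u]}=-\im(U_tJ_t)^{[u]},\qquad\partial_uW_t(u)=-\im W_t(u)J_t^{[u]}\qquad\text{in }L^2(\cu A).
\end{equation}
Thus $J_t$ is the displacement operator in the direction $k$.

\begin{lem}\label{lem:mart}
We have $\norm{J_t}^2/t\to2k\cdot Dk$. For each $\delta_0>0$ there is a self-adjoint $m\in\cu A_1$, with $\E_0m=0$, such that $M_n=\sum_{i=0}^{n-1}\Theta_im$ satisfies
\[
\limsup_{t\to\infty}t^{-1/2}\norm{J_t-M_{\lfloor t\rfloor}}\le\delta_0 .
\]
\end{lem}
\begin{proof}
Let $g=Q^{1/2}w$ with $w\in\cu H_{00}$, and let $t\ge1$, $z=1/t$. The process $\Theta_sg$ is stationary in $L^2(\cu A)$, with covariance $\ip{g,\e^{-sL}g}$. Integrating the inequality $\min(t^2,4\xi^{-2})\le5/(z^2+\xi^2)$ against its spectral measure gives
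\[
\norm{J_t(g)}^2\le5t\Re\ip{g,(z+L)^{-1}g}.
\]
Put $f=P(z+L)^{-1}g$. By \eqref{eq:schur} and \eqref{eq:GQ}, $Q(f)\le C\Re\ip{g,f}\le C\norm wQ(f)^{1/2}$. Therefore
\begin{equation}\label{eq:var}
\norm{J_t(Q^{1/2}w)}\le C\sqrt t\,\norm w,\qquad t\ge1 .
\end{equation}

The vectors $w=\lambda^2GQ^{1/2}f$, $f\in\cu H_0$, are dense in $\cu H_{00}$. For such a vector, \eqref{eq:schur} shows that $g=L\chi$ with $\chi=f-\im\lambda\cu R_0(0)Vf$. By Lemma \ref{lem:erg},
\[
\frac1t\norm{J_t(g)}^2=\frac2t\Re\int_0^t\ip{g,\chi-\e^{-sL}\chi}\di s\longrightarrow2\Re\ip{g,f}=2\lambda^{-2}\Re\ip{w,G^{-1}w}.
\]
By \eqref{eq:var} this limit extends to $w=w_k$, which is the first claim.

Next, $m'=\Theta_1\chi-\chi+J_1(g)$ lies in $L^2(\cu A_1)$ and satisfies
\[
\E_0m'=0,\qquad\Big\Vert\sum_{i<n}\Theta_im'-J_n(g)\Big\Vert\le2\norm\chi .
\]
If $w$ is close to $w_k$, then $m'$ gives the required approximation, by \eqref{eq:var}. As $J_t$ is self-adjoint, we may replace $m'$ by its self-adjoint part. Finally, approximate it in $L^2$ by a bounded self-adjoint $m''\in\cu A_1$, and take $m=m''-\E_0m''$. Martingale differences are orthogonal, so this changes the sum by $\sqrt n\,\norm{m-m'}$.
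\end{proof}

\begin{lem}\label{lem:block}
As $s\to\infty$, $\norm{\E_0J_s}=o(\sqrt s)$ and $\norm{\E_0J_s^2-2s\,k\cdot Dk}_1=o(s)$. Moreover
\[
\lim_{\delta\to0}\ \limsup_{s\to\infty}\ \sup_{|u|,|u'|\le\delta/\sqrt s}\ \frac1s\norm{W_s(u')J_s^{[u']}J_s^{[u]}-J_s^2}_1=0 .
\]
\end{lem}
\begin{proof}
Take $m$ from Lemma \ref{lem:mart}, with $\delta_0\le1$, and put $n=\lfloor s\rfloor$ and $M=M_n$. By H\"older's inequality, replacing $J_s$ by $M$ changes each of the three normalized quantities by $O(\delta_0)$, with a constant independent of $m$. Also $\norm m^2=2k\cdot Dk+O(\delta_0)$. So it suffices to prove the claims for $M$, with $\norm m^2$ in place of $2k\cdot Dk$.

We have $\E_0M=0$ and $\E_0M^2=\sum_{i<n}\e^{-iL}\E_0m^2$. Lemma \ref{lem:erg} now gives the first two claims.

For the third, let $y=\Theta_nm$. In the expansion of $\cu T((M_n+y)^4)$ the linear term $4\cu T(M_n^3y)$ vanishes. Each term containing $y$ at least twice is at most $(n+1)\norm m_\infty^4$ in modulus. By induction, $\norm M_4^2\le Cs\norm m_\infty^2$. By \eqref{eq:deriv} and \eqref{eq:var}, $\norm{U_i^{[u]}-U_i}\le C\delta$ for $i\le s$, and likewise $\norm{W_s(u')-1}\le C\delta$. The operators $(\Theta_im)^{[u]}-\Theta_im$ are again martingale differences, so
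\[
\norm{M^{[u]}-M}\le\sqrt s\,\big(\norm{m^{[u]}-m}+C\delta\norm m_\infty\big).
\]
Here $\norm{m^{[u]}-m}\to0$ as $s\to\infty$. The claim follows from
\begin{multline*}
\norm{W_s(u')M^{[u']}M^{[u]}-M^2}_1\\\le\norm M\big(\norm{M^{[u']}-M}+\norm{M^{[u]}-M}\big)+\norm{W_s(u')-1}\,\norm M_4^2 .\qedhere
\end{multline*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: sufficiency}
Assume (a), and keep the notation above. Integrating \eqref{eq:deriv} twice gives
\[
W_s(u)=1-\im\int_0^uJ_s^{[u_1]}\di u_1-\int_0^u\!\!\int_0^{u_1}W_s(u_2)J_s^{[u_2]}J_s^{[u_1]}\di u_2\di u_1 .
\]
Fix $t$ and a large integer $n$. Put $u=\tau^{-1/2}$ and $s=\tau t/n$, so that $u^2s=t/n$, and let $c_n=1-(t/n)k\cdot Dk$. Since $\E_0W_s(u)=\e^{-sL_{uk}}1$, Lemma \ref{lem:block} gives
\[
\limsup_{\tau\to\infty}\norm{\e^{-sL_{uk}}1-c_n}_1=o(1/n),\qquad n\to\infty .
\]
The semigroup contracts $L^1$, and $|c_n|\le1$. A telescoping sum therefore yields
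\[
\norm{\e^{-\tau tL_{uk}}1-c_n^n}_1\le n\norm{\e^{-sL_{uk}}1-c_n}_1 .
\]
Let $\tau\to\infty$ and then $n\to\infty$. By \eqref{eq:char}, this proves \eqref{eq:main}.

Suppose now that $n_0$ is bounded. For $Y\in\cu A$, the Hilbert--Schmidt norm satisfies
\[
\E\norm{Y\rho_0^{1/2}}_{\rm HS}^2=\int n_0\,\E(Y^*Y)\di p\le\norm{n_0}_\infty\norm Y^2,
\]
and this extends to $Y\in L^2(\cu A)$. If $\rho_0$ has a finite second moment, we may thus differentiate $\e^{-\im uk\cdot X}U_t\rho_0^{1/2}=U_t^{[u]}\e^{-\im uk\cdot X}\rho_0^{1/2}$ at $u=0$. We obtain
\[
(k\cdot X)U_t\rho_0^{1/2}=U_t(k\cdot X)\rho_0^{1/2}+U_tJ_t\rho_0^{1/2}.
\]
The first term on the right has constant norm. The mean square norm of the second is $\int n_0\,\E J_t^2\di p=2t[\tr\rho_0]\,k\cdot Dk+o(t)$, by Lemma \ref{lem:block}. This proves \eqref{eq:x2}, and with it (b).

\subsection{Proof of Theorem \ref{thm:main}: necessity}
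Put $\varpi=(1+\ve^2)^{-1}$.

\begin{lem}\label{lem:sob}
If $\int\min(\Delta_k^2,\varpi+\varpi_k)\di p\le C|k|^2$ for all small $k$ on the coordinate axes, then $\ve\in H^1$.
\end{lem}
\begin{proof}
Let $F_n$ be $1$-Lipschitz and compactly supported, with $F_n(E)=E$ for $|E|\le n$. Then $|F_n(\ve_k)-F_n(\ve)|^2\le C_n\min(\Delta_k^2,\varpi+\varpi_k)$, so $F_n(\ve)\in H^1$. Also
\[
\int\min\big(|F_n(\ve_k)-F_n(\ve)|^2/|k|^2,\ \varpi/|k|^2\big)\di p\le C,
\]
uniformly in $n$. Apply Fatou's lemma along a sequence on which the difference quotients converge almost everywhere. It bounds $\norm{\nabla F_n(\ve)}$ uniformly in $n$. The functions $F_n(\ve)$ are uniformly bounded on a fixed set of positive measure, so Poincar\'e's inequality bounds them in $H^1$. They converge pointwise to $\ve$.
\end{proof}

\emph{\textup{(b)} implies \textup{(c)}.} For $t\ge t_0$, say, we have
\[
\norm{U_t^{[k]}-U_t}^2=\E|\e^{-\im k\cdot X_t}-1|^2\le C|k|^2(1+t).
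\]
The identity $\theta_{t_0}U_t=U_{t+t_0}U_{t_0}^*$ extends this bound to all $t\ge0$, and tightness follows. Take $z=1$ in \eqref{eq:Phi}. Then $\norm{\Phi-1}\le C|k|$ by Proposition \ref{prop:FK}, so $\norm{\Delta_kf}\le C|k|$ by \eqref{eq:first}. Since $\min(|\Delta_k|,1)\le|\Delta_kf|+|1-f|$, Lemma \ref{lem:sob} gives $\ve\in H^1$.

\smallskip
\emph{\textup{(c)} implies \textup{(a)}.} Fix a unit vector $\hat k$. Take $k=u\hat k$ and $z=\zeta u^2$ in \eqref{eq:Phi}, and let $u\downarrow0$. We have $\int f\di p=\int_0^\infty\e^{-s}\,\E\e^{-\im k\cdot X_{s/z}}\di s$. By tightness we can fix $\zeta$ so large that
\begin{equation}\label{eq:half}
\Re\int f\di p\ge\tfrac12\qquad\text{for all small }u .
\end{equation}
Pass to a sequence along which $f$ converges weakly to some $c$. By \eqref{eq:Qlow} and \eqref{eq:apriori}, $\norm{A_k^{-1}Vf}\le Cu$. Hence $A_0^{-1}Vc=0$, and $c$ is a constant with $|c|\ge1/2$.

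We claim that, for every bounded $g$ and with $C$ independent of $g$,
\begin{equation}\label{eq:claim}
\limsup_{u\to0}u^{-1}|Q_k(g,f)|\le C\,Q(g)^{1/2}.
\end{equation}
Let $\pi$ be the indicator function of $\{|\Delta_k|\le1\}$, and let $\Pi Y=\pi Y\pi$. This orthogonal projection commutes with $A_k$ and $A_0$, and tends strongly to the identity. So $\ip{(1-\Pi)Vg,A_k^{-1}Vf}=o(u)$. The form $\ip{\Pi Vg,A_0^{-1}\Pi Vf}$ is \eqref{eq:Q} with the extra symmetric factor $\pi(p)\pi(p+q)$. It is therefore Hermitian and non-negative, and obeys the Cauchy--Schwarz inequality. On the range of $\Pi$, the operator $A_k-A_0$ is skew-adjoint with norm at most one. Lemma \ref{lem:comp} now gives
\[
|\ip{\Pi Vg,A_k^{-1}\Pi Vf}|^2\le C\,\Re\ip{\Pi Vg,A_0^{-1}\Pi Vg}\,\Re\ip{\Pi Vf,A_k^{-1}\Pi Vf}\le C\,Q(g)\Re Q_k(f).
\]
Together with \eqref{eq:apriori}, this proves \eqref{eq:claim}.

Pair the equation $(z+\im\Delta_k+\lambda^2\Gamma_k(z))f=z$ with $g$ and divide by $u$. We have $\Delta_k/u\to\hat k\cdot\nabla\ve$ in $L^2$ and $Q_k(g)\to Q(g)$. So \eqref{eq:GQ}, \eqref{eq:apriori} and \eqref{eq:claim} give
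\[
|c|\,|\ip{g,\hat k\cdot\nabla\ve}|\le C\,Q(g)^{1/2}.
\]
Bounded functions are dense in $L^2(\T^d)$, so $\hat k\cdot D^0\hat k<\infty$. \qed

\subsection{Proof of Corollary \ref{cor}}
(i) Apply Lemma \ref{lem:comp} with $A=B$ and $F=\im K_k$. Uniformly in $k$, it shows that $\Re Q_k(f)$ is comparable to
\[
\Re\ip{Vf,B^{-1}Vf}=\sum_x\gamma(x)|f(x,0)|^2 .
\]
Hence $k\cdot D^0k$ is comparable to $\sum_{x\neq0}(k\cdot x)^2|h(x)|^2/\gamma(x)$. As $\gamma$ is bounded, \eqref{eq:crit} also implies $\ve\in H^1$.

(ii) For independent sites, $R_t(\mathrm dq)=\ip{v_0,\e^{-tB}v_0}\di q$, and so
\begin{equation}\label{eq:Qind}
\Re Q_k(f)=\iint|f(p)-f(p')|^2\,r(\ve_k(p)-\ve(p'))\di p\di p',\qquad r(\xi)\ge\frac{r(0)}{(1+|\xi|/\kappa)^2}>0 .
\end{equation}
The lower bound is Lemma \ref{lem:comp} with $A=B$ and $F=\im\xi$. The subspace of functions of $\ve$ reduces $Q$, and on its orthogonal complement $Q$ is multiplication by $\Sigma(\ve)$. The function $k\cdot\nabla\ve$ lies in this complement, because $F(\ve)\nabla\ve$ is a gradient for every bounded continuous $F$. The formula follows.

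(iii) The bounds \eqref{eq:apriori} and \eqref{eq:half} did not use $\ve\in H^1$. With $k$, $z$ and $f$ as in \eqref{eq:half}, there are constants $c_k$, with $|c_k|\le1$, such that
\[
\int|f-c_k|^2(\varpi+\varpi_k)\di p\le C\Re Q_k(f)\le C|k|^2 .
\]
For bounded $T$ this follows from the comparison in (i), with $c_k=\int f$. For independent sites it follows from \eqref{eq:Qind}, whose kernel is at least a constant times $\varpi_k(p)\varpi(p')$; here $c_k$ is the $\varpi$-weighted mean of $f$. Thus $f-c_k\to0$ in measure, and $|c_k|\ge1/3$ for small $k$ by \eqref{eq:half}. Now
\[
|c_k|^2\min(\Delta_k^2,\varpi+\varpi_k)\le2|\Delta_kf|^2+2|f-c_k|^2(\varpi+\varpi_k).
\]
Lemma \ref{lem:sob} gives $\ve\in H^1$, so (c) holds. \qed

\section{Power law hopping and the proof of Theorem \ref{thm:power}}\label{sec:power}
\subsection{The symbol and a reduction}
Write $|x|^{-a}$ as a multiple of $\int_0^\infty s^{a/2-1}\e^{-s|x|^2}\di s$ and apply Poisson summation for $s<1$. This shows that $\ve$ is even, integrable and smooth away from $p=0$. Near zero it is a smooth function plus a positive multiple of $\int_0^1s^{(a-d)/2-1}\e^{-|p|^2/4s}\di s$. So if $b=d-a\ge0$,
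\begin{equation}\label{eq:symbol}
\ve(p)=c_a\varphi(|p|)+\text{smooth},\qquad\varphi(y)=\begin{cases}y^{-b}/b,&b>0,\\\log(1/y),&b=0,\end{cases}
\end{equation}
with $c_a>0$. For $a=d=1$ we have $\ve=-2\log|2\sin(p/2)|$ and $c_a=2$. Adding a constant to $\ve$ does not change $L_k$, so we assume $\ve\ge1$.

Suppose $a>a_*$. If $a>d$, then $T$ is bounded and $\sum_{x\ne0}|x|^{2-2a}<\infty$. If $a\le d$, then $4b+2<d$, so $\int\ve^2|\nabla\ve|^2<\infty$; moreover $1/\Sigma(\ve)\le C\ve^2$ by \eqref{eq:Qind}. In both cases Corollary \ref{cor} and Theorem \ref{thm:main} apply. By lattice symmetry, $D$ is a positive multiple of the identity.

From now on $a\le a_*$, we write $\Delta=\Delta_k$, and limits are taken as $k\to0$. We will choose $z=z(k)\to0$ so that the vector \eqref{eq:Phi} satisfies
\begin{equation}\label{eq:goal}
\Phi\to\tfrac12\quad\text{in }\cu H .
\end{equation}
Since $(L_k-z)\Phi=z(1-2\Phi)$, Duhamel's formula gives $\norm{\e^{-tL_k}\Phi-\e^{-tz}\Phi}\le\norm{1-2\Phi}$. So \eqref{eq:goal} implies
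\[
\sup_{t\ge0}\norm{\e^{-tL_k}1-\e^{-tz(k)}}\to0 .
\]
By \eqref{eq:char}, the theorem then follows if $\tau z(k/\ell(\tau))\to C_*|k|^\alpha$ for fixed $k\ne0$. Note that $\phi\to0$ by \eqref{eq:apriori}, so only $f$ matters in \eqref{eq:goal}.

\subsection{Bounded hopping: $d=1$ and $1<a\le3/2$}
Here $\norm\Delta_\infty\to0$. The quantity $\norm\Delta^2=2\sum_{x\ne0}|x|^{-2a}(1-\cos kx)$ is asymptotic to a positive multiple of $|k|^{2a-1}$, or of $k^2\log(1/|k|)$ if $a=3/2$. By \eqref{eq:Qind}, $\Gamma$ is invertible on $\cu H_{00}$. Also $\Gamma_k(z)\to\Gamma$ in norm as $k,z\to0$. We claim that $g=\Delta/\norm\Delta\in\cu H_{00}$ satisfies
\begin{equation}\label{eq:tstar}
\lambda^{-2}\ip{g,\Gamma^{-1}g}\to t_*:=\int_0^\infty\Big|\sum_x\E U_t(x,0)\Big|^2\di t\in(0,\infty).
\end{equation}

Write $\check g(x)=g(x,0)$. Proposition \ref{prop:FK} gives
\[
\ip{g,\e^{-tL}g}=\sum_{m,n}\sum_x\overline{\check g(x)}\,\check g(x+m-n)\,\E\big[\overline{U_t(x+m,x)}\,U_t(n,0)\big].
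\]
As $h\in\ell^1$, the Dyson series bounds $|U_t(x+m,x)|$ by a non-random summable function of $m$. By independence of the sites, the expectation factorizes as $|x|\to\infty$. Since $\norm\Delta/|k|\to\infty$ and $\ve$ is smooth away from zero, the measure $|g|^2\di p$ converges to the point mass at $0$. Hence $\check g\to0$ pointwise, and $\sum_x\overline{\check g(x)}\check g(x+l)\to1$ for each $l$. It follows that $\ip{g,\e^{-tL}g}\to|\sum_x\E U_t(x,0)|^2$.

By \eqref{eq:schur}, the Laplace transform of $\ip{g,\e^{-tL}g}$ at a small $\zeta>0$ is $\lambda^{-2}\ip{g,\Gamma^{-1}g}+O(\zeta)$, uniformly in $k$. Letting $k\to0$ and then $\zeta\to0$ proves the convergence in \eqref{eq:tstar}, with $t_*<\infty$. The integrand is continuous and equals one at $t=0$, so $t_*>0$.

Take $z=t_*\norm\Delta^2$, and write $f=c+\tilde f$ with $c=\int f$. By \eqref{eq:apriori} and \eqref{eq:Qind}, $\norm{\tilde f}=O(\sqrt z)$. Projecting \eqref{eq:schur} onto $\cu H_{00}$ and onto the constants gives
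\[
\lambda^2\Gamma\tilde f=-\im c\Delta+o(\sqrt z),\qquad zc+\im\ip{\Delta,\tilde f}=z .
\]
By \eqref{eq:tstar}, $2zc=z+o(z)$. This proves \eqref{eq:goal}, and $z$ has the required asymptotics.

\subsection{Unbounded hopping: $a\le\min(a_*,d)$}
Put
\[
\eta=1/\ve,\qquad\nu=2\lambda^2\cu E\,\eta\eta_k,\qquad g=\frac{-\im\Delta}{\nu+\im\Delta},\qquad z=\int\frac{\nu\Delta^2}{\nu^2+\Delta^2}\di p .
\]
The function $\nu$ will turn out to be the scattering rate at high energy. The map $p\mapsto-p-k$ preserves $\nu$ and changes the sign of $\Delta$. Therefore
\begin{equation}\label{eq:gid}
|g|\le1,\qquad\im\Delta(1+g)=-\nu g,\qquad z=\int\nu|g|^2\di p=-\int\nu g\di p .
\end{equation}

\emph{Step 1: asymptotics of $z$.} Let $M$ be large. The regions $|p|\le M|k|$ and $|p|\ge1/M$ contribute $O(|k|^d\varphi(|k|)^{-2})$ and $O(|k|^2)$ to $z$. Between them, with $\nu_0=2\lambda^2\cu E/c_a^2$,
\[
\nu=(1+o(1))\,\nu_0\varphi(|p|)^{-2},\qquad\Delta=-c_a|p|^{-b-1}\big(k\cdot p/|p|+o(|k|)\big),
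\]
where the errors are uniformly small for large $M$. In polar coordinates, with $y=c_a|k\cdot p|/|p|$, we are led to the radial integral
\[
I(y)=\int_0^{1/M}\frac{\nu_0\varphi(s)^{-2}\,y^2s^{-2b-2}}{\nu_0^2\varphi(s)^{-4}+y^2s^{-2b-2}}\,s^{d-1}\di s .
\]
Substitute $s'=\nu_0\varphi(s)^{-2}s^{b+1}/y$. With $\alpha=(d+2b)/(1+3b)$ we find, as $y\to0$,
\[
I(y)\sim\begin{cases}
\dfrac{\pi(\nu_0b^2)^{1-\alpha}}{2(1+3b)\sin(\pi\alpha/2)}\,y^\alpha,&b>0,\ d<4b+2,\\[2.5ex]
\pi y/2,&b=0,\ d=1,\\[0.5ex]
[\nu_0b^2(1+3b)]^{-1}y^2\log(1/y),&b>0,\ d=4b+2,\\[0.5ex]
(3\nu_0)^{-1}y^2\log^3(1/y),&b=0,\ d=2 .
\end{cases}
\]
In each case the two discarded regions are negligible. The errors in $\nu$ and $\Delta$ disappear as $M\to\infty$, because $I$ is increasing and its asymptotic constants are continuous in $\nu_0$. Integrating over the sphere gives $\tau z(k/\ell(\tau))\to C_*|k|^\alpha$, with $\ell$ and $C_*$ as in the theorem. For $a=d=1$ we get $z\sim\frac2{2\pi}\cdot\frac\pi2\cdot2|k|=|k|$. It remains to prove \eqref{eq:goal}.

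\smallskip
\emph{Step 2: estimates on the symbol.} By \eqref{eq:symbol}, the distribution of $\ve$ has density $o(E^{-2})$ at large $E$. Indeed the density is $O(E^{-1-d/b})$ if $0<b<d$, and exponentially small if $b=0$. So for $E\ge1$,
\begin{equation}\label{eq:dos}
\int\frac{\mathrm dp}{1+(E-\ve)^2}\le\frac C{E^2},\qquad\int_{\ve\ge E/2}\frac{\mathrm dp}{1+(E-\ve)^2}=o(E^{-2})\quad(E\to\infty).
\end{equation}
Let $\varrho=|k|^{1/(1+3b)}$ if $b>0$, and $\varrho=|k|\log^2(1/|k|)$ if $b=0$. By \eqref{eq:symbol} and Step 1,
\begin{equation}\label{eq:split}
\sup_{|p|\ge\varrho}|\Delta|\le\frac{C|k|}{\varrho^{b+1}}\to0,\qquad\int_{|p|<\varrho}|\eta_k-\eta|\di p\le\frac{C|k|\varrho^{d-1}}{\varphi(\varrho)}=o(z).
\end{equation}
For $b>0$ the last bound is $C\varrho^{d+4b}$, while $z\ge\varrho^{d+2b}/C$. Since $|\eta_k-\eta|\le\eta|\Delta|$, it follows from \eqref{eq:gid} and \eqref{eq:split} that
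\begin{equation}\label{eq:gnorm}
\norm{g\eta}=O(\sqrt z),\qquad\norm{g(\eta_k-\eta)}=o(\sqrt z).
\end{equation}
Outside any neighborhood of $p=0$ we have $|g|=O(|k|)=o(\sqrt z)$. Consequently, if the functions $\chi$ are uniformly bounded and tend to zero as $(p,k)\to0$, then
\begin{equation}\label{eq:conc}
\norm{\chi g\eta}=o(\sqrt z),\qquad\norm{g\eta}_1=o(\sqrt z).
\end{equation}

\emph{Step 3: the golden rule term.} Identify $s\in\cu S$ with the diagonal operator with entries $s\circ\sigma_x$. As in \eqref{eq:two}, the map $f_1(p')f_2(p)s\mapsto f_1sf_2$ embeds $L^2(\T^d\times\T^d;\cu S)$ isometrically in $\cu H_0^\perp$. The image reduces $A_k$, which acts there as $B+\im(\ve_k(p)-\ve(p'))$. For real bounded $s\in\cu S$ put $m_s(\xi)=\ip{s,(B+\im\xi)^{-1}v_0}$. Then
\begin{align*}
Q^s_k(F_1,F_2)&:=\ip{[F_1,s],A_k^{-1}VF_2}\\
&=\iint\overline{(F_1(p')-F_1(p))}\,(F_2(p')-F_2(p))\,m_s(\ve_k(p)-\ve(p'))\di p\di p',
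\end{align*}
and $Q_k^{v}=Q_k$. By \eqref{eq:reg} and the gap, $\norm{(B+\im\xi)^{-1}}\le C/(1+|\xi|)$ on $\cu S$. Hence $\im\xi(B+\im\xi)^{-1}\to1$ strongly as $|\xi|\to\infty$, and the same holds for $B^*$. From
\[
m_s(\xi)=\frac{\ip{s,v_0}}{\im\xi}+\frac1{\xi^2}\ip{s,\im\xi(B+\im\xi)^{-1}Bv_0}
\]
and the resolvent bound we get
\[
|\Re m_s(\xi)|+|m_s'(\xi)|\le\frac C{1+\xi^2},\qquad\xi^2r(\xi)=\xi^2\Re m_v(\xi)\to\cu E .
\]
In particular $r(\xi)$ is comparable to $(1+\xi^2)^{-1}$. By \eqref{eq:dos}, $E^2\Sigma(E)\to2\cu E$ and $Q(F)\le C\norm{F\eta}^2$.

Since $m_s(-\xi)=\overline{m_s(\xi)}$, only $\Re m_s$ contributes to $Q_0^s$. For uniformly bounded $F_1,F_2$ we therefore have
\begin{equation}\label{eq:Qs}
\begin{gathered}
|Q_0^s(F_1,F_2)|\le C\,Q(F_1)^{1/2}Q(F_2)^{1/2},\\
|(Q_k^s-Q_0^s)(F_1,F_2)|\le o(1)\,Q(F_1)^{1/2}Q(F_2)^{1/2}+o(z).
\end{gathered}
\end{equation}
The second line follows from \eqref{eq:split} and the bound on $m_s'$. For $|p|\ge\varrho$ the two kernels differ by $o(1)\,r(\ve(p)-\ve(p'))$. For $|p|<\varrho$, by \eqref{eq:dos}, the $p'$ integral of the modulus of their difference is at most $C|\int_{\ve(p)}^{\ve_k(p)}E^{-2}\di E|=C|\eta_k(p)-\eta(p)|$.

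By \eqref{eq:apriori} and \eqref{eq:Qs}, $Q(f)=O(z)$. Let $c$ be the $\eta^2$-weighted mean of $f$, and let $\tilde f=f-c$. The kernel of $Q$ is at least a constant times $\eta(p)^2\eta(p')^2$, so
\begin{equation}\label{eq:ft}
|\tilde f|\le2,\qquad\norm{\tilde f\eta}=O(\sqrt z).
\end{equation}
In particular $\tilde f\to0$ in $L^2$. By \eqref{eq:Qs} again,
\[
Q_k(\bar g,\tilde f)=\int g\tilde f\,\Sigma(\ve)\di p-2\iint g(p)\tilde f(p')\,r(\ve(p)-\ve(p'))\di p\di p'+o(z).
\]
The double integral is $o(z)$. Indeed, where $\ve(p)/\ve(p')\notin[\frac12,2]$ its kernel is at most $C\eta(p)\eta(p')$, and this part is at most $C\norm{g\eta}_1\norm{\tilde f\eta}_1$. By Cauchy--Schwarz and \eqref{eq:dos}, the remaining part is at most $C\norm{\chi g\eta}\,\norm{\tilde f\eta}$, with $\chi$ as in \eqref{eq:conc}. In the single integral, \eqref{eq:conc} lets us replace $\Sigma(\ve)$ by $2\cu E\eta^2$, and \eqref{eq:split} lets us replace $\eta^2$ by $\eta\eta_k$. Thus
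\begin{equation}\label{eq:born}
\lambda^2Q_k(\bar g,\tilde f)=\int\nu g\tilde f\di p+o(z).
\end{equation}

\emph{Step 4: the higher order terms cancel.} We show that
\begin{equation}\label{eq:higher}
\ip{\bar g,\Gamma_k(z)\tilde f}=Q_k(\bar g,\tilde f)+o(z).
\end{equation}
The bound \eqref{eq:GQ} alone would give only $O(z)$. For $s\in\cu S$, the function
\[
E\mapsto\int\norm{\pm\im E\,(B^*\pm\im(E-\ve(p)))^{-1}s-s}^2\di p
\]
is bounded on $[1,\infty)$ and tends to zero at infinity. This follows from dominated convergence on $\{\ve<E/2\}$ and from \eqref{eq:dos} on the complement. Let $|F|\le|g|$. Apply this fact to $Fs$, with $E=\ve(p')$, and to $sF$, with $E=\ve_k(p)$. By \eqref{eq:gnorm} and \eqref{eq:conc} we obtain
\begin{equation}\label{eq:dress}
(A_k^*)^{-1}[F,s]=-\im(F\eta\,s+s\,F\eta)+o(\sqrt z)\qquad\text{in }\cu H .
\end{equation}

Let $y=\cu R_k(z)V\tilde f=\im\phi/\lambda$, so that $\norm y=O(\sqrt z)$. The resolvent identity gives
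\begin{equation}\label{eq:resid}
\ip{[F,s],y}=Q_k^s(F,\tilde f)-\ip{(A_k^*)^{-1}[F,s],(z+\im\lambda V)y}.
\end{equation}
First take $F=\bar g$ and $s=v$. The left side is then $\ip{\bar g,\Gamma_k(z)\tilde f}$. The operator $V$ is bounded, and
\[
V(\bar g\eta\,v+v\,\bar g\eta)=[\bar g\eta,v^2]=[\bar g\eta,s_2],\qquad s_2=v_0^2-\E v_0^2\in\cu S .
\]
By \eqref{eq:dress}, the last term of \eqref{eq:resid} therefore has modulus $\lambda|\ip{[\bar g\eta,s_2],y}|+o(z)$.

Now use \eqref{eq:resid} again, with $F=\bar g\eta$ and $s=s_2$. By \eqref{eq:conc}, $\norm{g\eta^2}=o(\sqrt z)$. So the first term on the right is $o(z)$ by \eqref{eq:Qs}, and the second is $o(z)$ by \eqref{eq:dress}. This proves \eqref{eq:higher}.

\smallskip
\emph{Step 5: conclusion.} Multiply the equation $(z+\im\Delta+\lambda^2\Gamma_k(z))f=z$ by $1+g$ and integrate. Both $\Gamma_k(z)$ and its adjoint annihilate constants, and $g,\tilde f\to0$ in $L^2$. Using \eqref{eq:gid}, we find
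\[
2zc-\int\nu g\tilde f\di p+\lambda^2\ip{\bar g,\Gamma_k(z)\tilde f}=z+o(z).
\]
By \eqref{eq:born} and \eqref{eq:higher}, the last two terms on the left cancel up to $o(z)$. Hence $c\to1/2$. This proves \eqref{eq:goal} and completes the proof of Theorem \ref{thm:power}. \qed

\end{document}
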